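\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[An elementary solution to a problem of Erd\H os and S\'os]{An elementary solution to a problem of Erd\H os and S\'os on $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glebov, Kr\'al' and Volec proved that a large $3$-uniform hypergraph has four vertices spanning at least three edges, provided that all its vertex subsets of linear size have density at least $1/4+\eps$. The known proofs depend either on a computer-generated flag algebra certificate or on the hypergraph regularity method. We give a short proof that needs neither. Apart from basic probability, the only result it quotes is Ramsey's theorem.
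\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem~\cite{Tu} describes the densest graphs without a clique of a given order. These graphs have independent sets of linear size, and one may ask what happens when all such sets are required to be dense. For graphs, this requirement forces every fixed subgraph to appear, see~\cite{Ro}. Erd\H os and S\'os~\cite{ES} raised the corresponding problem for $3$-uniform hypergraphs, or \emph{$3$-graphs} for short.

Let $H$ be a $3$-graph, and write $e(U)$ for the number of its edges inside a set $U$. Following~\cite{GKV}, the \emph{$\delta$-linear density} of $H$ is
\[
d(H,\delta)=\min\left\{\frac{e(U)}{\binom{|U|}{3}}:\ U\subseteq V(H),\ |U|\ge\delta|V(H)|\right\}.
\]
Let $K_4^-$ denote the $3$-graph with four vertices and three edges. A positive $\delta$-linear density does not force even $K_4^-$. As F\"uredi noticed (see~\cite{FR}), this is shown by a construction of Erd\H os and Hajnal~\cite{EH}.

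\begin{example}\label{ex:tournament}
Orient the pairs of an $n$-element set independently and uniformly at random, and take the cyclic triangles as the edges of a $3$-graph.
\end{example}

Every edge through a vertex $x$ consists of $x$, an in-neighbour and an out-neighbour of $x$, so there is no $K_4^-$. For each fixed $\delta>0$, Azuma's inequality and a union bound show that the $\delta$-linear density tends to $1/4$. Erd\H os~\cite{Er} asked whether this is optimal, and Glebov, Kr\'al' and Volec proved that it is.

\begin{thm}[Glebov, Kr\'al' and Volec~\cite{GKV}]\label{thm:main}
Given $\eps>0$, one can find $\delta>0$ and $n_0\in\mathbb N$ with the following property. If $H$ is a $3$-graph with at least $n_0$ vertices and $d(H,\delta)\ge 1/4+\eps$, then $H$ contains a copy of $K_4^-$.
\end{thm}

We know of three proofs. The original one uses flag algebras and rests on a computer-generated identity involving $8157$ hypergraphs on seven vertices. Reiher, R\"odl and Schacht~\cite{RRS} found a proof without a computer, based on the regularity lemma and the embedding lemma for $3$-graphs. Lamaison~\cite[Section~6.1]{La} gave a brief deduction from his theorem that palettes determine uniform Tur\'an densities. That theorem is in turn proved by hypergraph regularity, followed by many rounds of sampling and Ramsey arguments.

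The proof given here uses no computer and quotes no regularity, embedding, removal or palette theorem. Its main point is that the pairs of vertices need not be partitioned so as to make $H$ regular. It is enough to label each pair by the trace of its neighbourhood on one random set of bounded size. The absence of $K_4^-$ then says directly that certain labels are disjoint sets, so nothing has to be embedded. All that remains of regularity is a weak statement about the labels, which we obtain by maximizing a single function.

Several ingredients come from earlier work, the closest being~\cite{RRS}. From that paper we take the plan of bounding the density by two mean square degrees, and of estimating these through Ramsey's theorem and the inequality $h(1-h)^2+(1-h)h^2\le 1/4$. In particular, our Lemma~\ref{lem:squares} adapts the proof of~\cite[Theorem~2.1]{RRS}. Classifying tuples by their relation to a random sample is a known device, see Ishigami~\cite{Is}. Lemma~\ref{lem:sets} is a one-cylinder variant of a lemma of Duke, Lefmann and R\"odl~\cite{DLR}, and its proof uses the mean square density of Szemer\'edi~\cite{Sz}.

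\section{Traces}\label{sec:traces}

From now on, $H$ is a $K_4^-$-free $3$-graph on a set $V$ of $n$ vertices. For $x,y\in V$, let $N(x,y)$ be the set of all $z$ such that $xyz$ is an edge; thus $N(x,x)=\emptyset$. Given a set $S\subseteq V$, the \emph{trace} of the pair $x,y$ is
\[
\tau(x,y)=N(x,y)\cap S .
\]
The following observation is our only use of the assumption on $H$.

\begin{obs}\label{obs:disjoint}
If $y\in N(x,z)$, then $\tau(x,y)\cap\tau(x,z)=\emptyset$.
\end{obs}

Indeed, a common element $s$ would give three edges $xyz$, $xys$ and $xzs$ on four vertices.

In contrast, if $y,y'\in N(x,z)$, then $\tau(x,y)$ and $\tau(x,y')$ usually intersect. Call a quadruple $(x,z,y,y')\in V^4$ \emph{bad} if $y,y'\in N(x,z)$ and $\tau(x,y)\cap\tau(x,y')=\emptyset$.

\begin{lem}\label{lem:sample}
For every integer $k\ge1$, there is a set $S$ of at most $k$ vertices for which at most $n^4/k$ quadruples are bad.
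\end{lem}

\begin{proof}
Form $S$ by drawing $k$ vertices independently and uniformly. Fix $x,y,y'$, and let $W=N(x,y)\cap N(x,y')$ and $p=|W|/n$. The quadruple $(x,z,y,y')$ is bad exactly when $z\in W$ and $S$ misses $W$. The expected number of such $z$ is $np(1-p)^k\le n/k$. Summing over $x,y,y'$ proves the lemma.
\end{proof}

\section{Structure of the paper and outline of the proof}

In Section~\ref{sec:proof} we show that $H$ has a set of linear size with density at most $1/4+O(1/t)$, where $t$ is any large constant. There are three steps.
\begin{itemize}
\item In Step 1, we choose large sets $V_1,\dots,V_m$ between which the traces are evenly distributed and bad quadruples remain rare.
\item In Step 2, we fix $x\in V_i$ and $z\in V_\ell$. A vertex $y\in V_j$ forming an edge with them needs both a suitable trace $\tau(x,y)$ and a suitable trace $\tau(z,y)$. These two conditions are almost independent, so the edge density is essentially at most the product of their probabilities. On a set of $t$ indices given by Ramsey's theorem, these probabilities have mean square at most $1/4+O(1/t)$ when $j$ lies between $i$ and $\ell$.
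\item In Step 3, we obtain a sparse set by sampling evenly from the $t$ selected sets.
\end{itemize}
Section~\ref{sec:concl} comments on the resulting bound.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix an integer $t\ge3$ with $t>19/\eps$. By Ramsey's theorem~\cite{Ra}, there is an $m$ such that, whenever the $3$-element subsets of $[m]=\{1,\dots,m\}$ are coloured with $(t+1)^2$ colours, some $t$-element set has all its $3$-element subsets of one colour. Set
\[
k=m^6t^2,\qquad \eta=\frac1{2t\cdot4^k},\qquad \gamma=2^{-2m^2/\eta^2},\qquad \delta=\frac{\gamma}{t},\qquad n_0=\left\lceil \frac3\delta\right\rceil .
\]
Let $H$ be $K_4^-$-free with $n\ge n_0$ vertices, and let $S$ be given by Lemma~\ref{lem:sample}. It suffices to prove that $d(H,\delta)\le 1/4+19/t$. The letters $a$ and $b$ always denote subsets of $S$.

\subsection{Choosing the vertex sets}

Consider non-empty sets $V_1,\dots,V_m\subseteq V$, which may overlap and may differ in size. Let $v_1,\dots,v_m$ be independent random vertices, with $v_i$ uniform in $V_i$. For $i\ne j$, let $\mu_{ij}$ be the distribution of $\tau(v_i,v_j)$. Further, let
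\[
\beta=\sum\PP\bigl((v_i,v_\ell,v_j,v_{j'})\text{ is bad}\bigr),
\]
where the sum is over all quadruples $(i,\ell,j,j')$ of distinct indices from $[m]$.

\begin{lem}\label{lem:sets}
There are sets $V_1,\dots,V_m$, each of size at least $\gamma n$, such that $\beta\le t^{-2}$ and
\begin{equation}\label{eq:even}
\frac1{|V_i|}\sum_{x\in V_i}\Bigl|\PP\bigl(\tau(x,v_j)=a,\ v_j\in B\bigr)-\mu_{ij}(a)\,\PP(v_j\in B)\Bigr|\le\eta
\end{equation}
for all $i\ne j$, $a\subseteq S$ and $B\subseteq V_j$.
\end{lem}

\begin{proof}
Choose the sets to maximize
\[
\Phi=\sum_{i<j}\sum_a\mu_{ij}(a)^2\;-\;m^2t^2\beta\;-\;\frac{\eta^2}2\sum_i\log_2\frac n{|V_i|}.
\]
The choice $V_1=\dots=V_m=V$ has $\beta\le m^4/k=(mt)^{-2}$, so the maximum is at least $-1$. The first term of $\Phi$ is at most $\binom m2\le m^2-1$. Hence each of the two subtracted terms, both non-negative, is at most $m^2$. This gives $\beta\le t^{-2}$ and $|V_i|\ge\gamma n$.

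Now fix $i$, $j$, $a$ and $B$, where we may assume $B\ne\emptyset$. Let $f(x)$ be the expression inside the absolute value in~\eqref{eq:even}. Split $V_i$ according to whether $f(x)\ge0$, and split $V_j$ into $B$ and $V_j\setminus B$. Independently, replace each of $V_i$ and $V_j$ by one of its two parts, chosen with probability proportional to its size. We mark the resulting random quantities by primes.

A uniform vertex of a part chosen in this way is a uniform vertex of the whole set. Therefore $\EE\beta'=\beta$ and $\EE\mu'_{pq}(b)=\mu_{pq}(b)$ for all $p\neq q$ and all $b$. So the expected increase of each square $\mu_{pq}(b)^2$ is the variance of $\mu'_{pq}(b)$. The expected increase of each of the two affected logarithms is the entropy of a choice between two options, which is at most $1$. By maximality,
\[
0\ge\EE\Phi'-\Phi\ge\EE\bigl[(\mu'_{ij}(a)-\mu_{ij}(a))^2\bigr]-\eta^2,
\]
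and so $\EE|\mu'_{ij}(a)-\mu_{ij}(a)|\le\eta$. If $A$ is one of the two parts of $V_i$, then the outcome $(V_i',V_j')=(A,B)$ contributes exactly
\[
\frac1{|V_i|}\Bigl|\sum_{x\in A}f(x)\Bigr|=\frac1{|V_i|}\sum_{x\in A}|f(x)|
\]
to the last expectation. Adding the two contributions yields~\eqref{eq:even}.
\end{proof}

\subsection{Bounding the densities}

Fix sets as in Lemma~\ref{lem:sets}. For $i\ne j$, $x\in V_i$ and $z\in V$, the family of suitable traces is
\[
\cF_{ij}(x,z)=\Bigl\{a:\ \PP\bigl(v_j\in N(x,z),\ \tau(x,v_j)=a\bigr)>\mu_{ij}(a)/t\Bigr\}.
\]
For distinct $i,j,\ell$, let $\rho_{ij\ell}$ be the probability that $v_iv_jv_\ell$ is an edge, and let
\[
X_{ij\ell}=\mu_{ij}\bigl(\cF_{ij}(v_i,v_\ell)\bigr).
\]
This random variable takes values in $[0,1]$ and depends only on $v_i$ and $v_\ell$.

\begin{lem}\label{lem:product}
For all distinct $i,j,\ell$, we have $\rho_{ij\ell}\le\frac12\bigl(\EE X_{ij\ell}^2+\EE X_{\ell ji}^2\bigr)+3/t$.
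\end{lem}

\begin{proof}
For $x\in V_i$ and $z\in V_\ell$, put
\[
p_{ab}(x,z)=\PP\bigl(\tau(x,v_j)=a,\ \tau(z,v_j)=b\bigr)\quad\text{and}\quad q_b(z)=\PP\bigl(\tau(z,v_j)=b\bigr).
\]
For each $z$, apply~\eqref{eq:even} with $B=\{y\in V_j:\tau(z,y)=b\}$. Then apply it to the indices $\ell,j$ with $B=V_j$. We obtain
\[
\EE\bigl|p_{ab}(v_i,v_\ell)-\mu_{ij}(a)q_b(v_\ell)\bigr|\le\eta
\quad\text{and}\quad
\EE\bigl|q_b(v_\ell)-\mu_{\ell j}(b)\bigr|\le\eta .
\]
Hence $R(x,z)=\sum_{a,b}|p_{ab}(x,z)-\mu_{ij}(a)\mu_{\ell j}(b)|$ satisfies $\EE R(v_i,v_\ell)\le4^k\cdot2\eta=1/t$.

The probability that $v_j\in N(x,z)$ but $\tau(x,v_j)\notin\cF_{ij}(x,z)$ is at most $\sum_a\mu_{ij}(a)/t=1/t$. The same bound holds for the event that $v_j\in N(x,z)$ but $\tau(z,v_j)\notin\cF_{\ell j}(z,x)$. Summing $p_{ab}(x,z)$ over $a\in\cF_{ij}(x,z)$ and $b\in\cF_{\ell j}(z,x)$, we therefore get
\[
\PP\bigl(v_j\in N(x,z)\bigr)\le\mu_{ij}\bigl(\cF_{ij}(x,z)\bigr)\,\mu_{\ell j}\bigl(\cF_{\ell j}(z,x)\bigr)+R(x,z)+\frac2t .
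\]
Averaging over $x$ and $z$ gives $\rho_{ij\ell}\le\EE[X_{ij\ell}X_{\ell ji}]+3/t$, and the lemma follows from the inequality of arithmetic and geometric means.
\end{proof}

Call a triple $(i,j,\ell)$ \emph{monotone} if $i<j<\ell$ or $i>j>\ell$.

\begin{lem}\label{lem:squares}
There is a $t$-element set $T\subseteq[m]$ such that
\[
\sum\EE X_{ij\ell}^2\le2\binom t3\left(\frac14+\frac4t\right)+2t^2,
\]
where the sum is over the monotone triples in $T$.
\end{lem}

\begin{proof}
Let $g_{ij}(b)=\mu_{ij}(\{a:a\cap b\ne\emptyset\})$. For distinct $i,j,\ell$, let $h_{ij\ell}$ be the largest $h\in\{0,\frac1t,\frac2t,\dots,1\}$ such that
\begin{equation}\label{eq:h}
\mu_{i\ell}\bigl(\{b:g_{ij}(b)\ge h\}\bigr)\ge h .
\end{equation}
Colour each set $\{i<j<\ell\}$ by the pair $(h_{ij\ell},h_{\ell ji})$, and let $T$ be a monochromatic set of size $t$. Within $T$, the number $h_{ij\ell}$ takes one value on the increasing triples and one value on the decreasing triples.

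Fix distinct $i,\ell\in T$. Let $h$ be the first of these two values if $i<\ell$, and the second otherwise. Let $J$ be the set of elements of $T$ strictly between $i$ and $\ell$. We first show that
\begin{equation}\label{eq:quarter}
\EE\bigl[\min(X_{ij\ell},h)^2\bigr]\le\frac14\qquad\text{for every }j\in J.
\end{equation}
This is clear if $h\le1/2$, so let $h>1/2$. Every member of $\cF_{ij}(x,z)$ equals $\tau(x,y)$ for some $y\in N(x,z)$, and so it is disjoint from $\tau(x,z)$ by Observation~\ref{obs:disjoint}. Thus $X_{ij\ell}\le1-g_{ij}(\tau(v_i,v_\ell))$. By~\eqref{eq:h}, we have $X_{ij\ell}\le1-h<h$ with probability at least $h$. The expectation in~\eqref{eq:quarter} is therefore at most
\[
h(1-h)^2+(1-h)h^2=h(1-h)\le\frac14 .
\]

Next, call $j\in J$ \emph{heavy} if $X_{ij\ell}>h+2/t$. Let $r_{i\ell}$ be the number of heavy indices, which is a function of $v_i$ and $v_\ell$. If $j$ is not heavy, then $X_{ij\ell}^2\le\min(X_{ij\ell},h)^2+4/t$. So~\eqref{eq:quarter} implies
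\begin{equation}\label{eq:sum}
\sum_{j\in J}\EE X_{ij\ell}^2\le|J|\left(\frac14+\frac4t\right)+\EE r_{i\ell}.
\end{equation}

It remains to see that two heavy indices produce many bad quadruples. Condition on $v_i=x$ and $v_\ell=z$, and suppose that $j$ and $j'$ are distinct heavy indices, with $j$ the closer one to $i$. Then $h_{ijj'}=h$ and $h+1/t\le1$. By the maximality of $h_{ijj'}$, the sets $b$ with $g_{ij}(b)\ge h+1/t$ have $\mu_{ij'}$-measure less than $h+1/t$. As $j'$ is heavy, the sets $b\in\cF_{ij'}(x,z)$ with $g_{ij}(b)<h+1/t$ have $\mu_{ij'}$-measure at least $1/t$. As $j$ is heavy, for each such $b$ the sets $a\in\cF_{ij}(x,z)$ disjoint from $b$ have $\mu_{ij}$-measure at least $1/t$. Summing over these pairs $(a,b)$, and using the definition of the two families and the independence of $v_j$ and $v_{j'}$, we get
\[
\PP\bigl((x,z,v_j,v_{j'})\text{ is bad}\bigr)\ge\sum_{(a,b)}\frac{\mu_{ij}(a)}t\cdot\frac{\mu_{ij'}(b)}t\ge t^{-4}.
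\]
Now sum over the pairs of heavy indices, average over $x$ and $z$, and sum over the ordered pairs $(i,\ell)$ of distinct elements of $T$. This gives $\sum_{i,\ell}\EE\binom{r_{i\ell}}2\le t^4\beta\le t^2$. Since $r\le1+\binom r2$ for every integer $r\ge0$, it follows that $\sum_{i,\ell}\EE r_{i\ell}\le2t^2$. Summing~\eqref{eq:sum} over $(i,\ell)$ finishes the proof.
\end{proof}

\subsection{The final step}

Pick $i\in T$ uniformly and then a uniform vertex of $V_i$. Let $w$ be the distribution of this vertex, and note that $w(v)\le1/(\gamma n)$ for every $v\in V$. Let $\rho$ be the probability that three independent vertices with distribution $w$ form an edge. Their three indices fail to be distinct with probability at most $3/t$. By Lemmas~\ref{lem:product} and~\ref{lem:squares},
\[
\rho\le\frac3t+\frac6{t^3}\sum_{\substack{i,j,\ell\in T\\ i<j<\ell}}\rho_{ij\ell}
\le\frac3t+\frac6{t^3}\left(\binom t3\left(\frac14+\frac7t\right)+t^2\right)
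\le\frac14+\frac{16}t .
\]

Form a set $U$ by including each vertex $v$ independently with probability $\gamma n\,w(v)$. Then $\EE|U|=\gamma n$ and $\EE[6e(U)]=(\gamma n)^3\rho$. Write $d=d(H,\delta)$. Since $\delta n\ge3$, every outcome satisfies
\[
6e(U)\ge d\cdot\max(|U|-\delta n,\,0)^3 .
\]
The right-hand side is a convex function of $|U|$, so taking expectations gives $(\gamma n)^3\rho\ge d(\gamma n-\delta n)^3$. Hence $\rho\ge d(1-1/t)^3\ge d-3/t$, and
\[
d(H,\delta)\le\frac14+\frac{19}t<\frac14+\eps .
\]
Theorem~\ref{thm:main} is proved.\qed

\section{Concluding remarks and open questions}\label{sec:concl}

All the constants in the proof are explicit. By the Erd\H os--Rado bound~\cite{ER} on Ramsey numbers, $m$ can be taken doubly exponential in a polynomial in $1/\eps$. Then $1/\delta$ is at most fourfold exponential in such a polynomial. We have made no attempt to optimize this.

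\begin{question}
Is there an equally short proof of Theorem~\ref{thm:main} in which $\delta$ is polynomial in $\eps$?
\end{question}

The companion problem of Erd\H os and S\'os, on the complete $3$-graph with four vertices, was recently solved by Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW} and by Buci\'c~\cite{Bu}: the threshold is $1/2$. Both solutions use the palette theorem and a computer. Observation~\ref{obs:disjoint} relies on the vertex links being triangle-free, so our argument does not apply there, and it would be interesting to find a substitute for it.

\end{document}
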